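\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bD}{\mathbf D}
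\newcommand{\bM}{\mathbf M}
\newcommand{\Cat}{\mathscr C}
\newcommand{\tiltimes}{\mathbin{\tilde\times}}
\newcommand{\tilstar}{\mathbin{\tilde *}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Complexifications and quantum groups of size two]{Complexifications of compact matrix quantum groups and the non-Kac quantum groups of size two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G42 (Primary); 18M20, 46L37, 46L67 (Secondary)}
\keywords{compact matrix quantum group, projective version, complexification, gluing, monoidal equivalence}

\begin{abstract}
We classify all compact matrix quantum groups of size two that are not of Kac type. They form two explicit families, one of which is indexed by the additive subsemigroups of $\N$. This is derived from a structure theorem, valid in every size, for quantum groups whose fundamental representation has a simple non-split standard invariant. Such a quantum group is either monoidally equivalent to a partially commutative complexification given by a unique subsemigroup of $\N$, or its representation category is a cyclic extension of a Deligne power of that of its projective version. No easiness assumption is made.
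\end{abstract}

\maketitle
\section*{Introduction}

This article deals with the classification of compact matrix quantum groups in the sense of \cite{Wor87}. Classification results usually prescribe a lot in advance: a description by partitions \cite{TW17,MW20,MW21}, the fusion rules \cite{Mro14,NY16}, or a small ambient quantum group \cite{Pod95}. Without such assumptions, the problem has to our knowledge been open already for non-Kac quantum groups generated by a $2\times 2$ matrix. The familiar examples of these are $SU_q(2)$, $U_q(2)$, and the universal quantum groups $U^+(F)$.

A quantum group $G=(C(G),u)$ has a \emph{projective version} $PG$, generated by $u\otimes\bar u$. The tensor and free complexifications $G\tiltimes\hat\Z_k$ and $G\tilstar\hat\Z_k$ \cite{Ban99,TW17} change $G$ while keeping $PG$. Gromada \cite{Gro20} determined their relations and representation categories for arbitrary~$G$. Our starting point is the question of what \emph{all} the quantum groups with a given projective version are.

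Denote by $L(u)$ and $R(u)$ the tensor categories generated by $u\otimes\bar u$ and by $\bar u\otimes u$, so $L(u)=\Rep PG$. We call $G$ \emph{projectively simple} if $u$ is irreducible, neither $L(u)$ nor $R(u)$ has a non-trivial proper tensor subcategory, and $u$ is not the product of a representation of $PG$ with a one-dimensional representation. This covers every $G\subset U^+(F)$ of size at least two with $PG=PU^+(F)$. It also covers every $G$ having the same projective version as a compact connected simple Lie group, or its $q$-deformation, in an irreducible representation that is non-trivial on the centre.

We call $G$ \emph{periodic} if $L(u)\subset R(u^{\otimes m})$ for some $m\in\N=\{1,2,\dots\}$. The least such $m$ is the \emph{period}. Given a \emph{subsemigroup} $S\subset\N$, that is, a possibly empty set closed under addition, consider the quantum subgroup of $G*\hat\Z$ in which $C(G)$ commutes with $z^nC(G)z^{-n}$ for all $n\in\N\setminus S$. Here $z$ is the generator of $C^*(\Z)$. We denote by $G\tilstar_S\hat\Z$ its glued version, whose fundamental representation is $uz$. The choice $S=\N$ gives the free complexification.

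\begin{mainthm}[Theorems \ref{T.aper} and \ref{T.per}]\label{T.A}
Let $G$ be a projectively simple compact matrix quantum group.
\begin{enumerate}
\item If $G$ is aperiodic, it is monoidally equivalent to $G\tilstar_S\hat\Z$ for a unique subsemigroup $S\subset\N$. Every $S$ occurs. The standard invariant of $u$ together with $S$ is a complete invariant for monoidal equivalence.
\item If $G$ has period $m$, then $\Rep G$ is graded by a cyclic group with neutral component $(\Rep PG)^{\boxtimes m}$. Up to monoidal equivalence, $G\tiltimes\hat\Z$ is determined by the standard invariant, by $m$, and by an equivalence $R(u)\to L(u)$. One obtains $G$ from $G\tiltimes\hat\Z$ by setting a central one-dimensional representation equal to one.
\end{enumerate}
\end{mainthm}

In size two, we go from monoidal equivalence to an actual list. Take $0<q<1$ and let $v=(v_{ij})_{i,j\in\{0,1\}}$ be the fundamental representation of $U_q(2)=SU_q(2)\tiltimes\hat\Z$. In $U_q(2)*\hat\Z$, put $v_n:=z^nvz^{-n}$. For $\theta_n\in\T$, consider the relations
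\begin{equation}\label{eq.R}
[v_n]_{kl}\,v_{ij}=\theta_n^{ik-jl}\,v_{ij}\,[v_n]_{kl},\qquad
[v_n]_{kl}\,v_{ij}^*=\theta_n^{jl-ik}\,v_{ij}^*\,[v_n]_{kl}.
\end{equation}
Let $U_q^{S,\theta}$ be the glued version of the quantum subgroup given by \eqref{eq.R} for all $n\in\N\setminus S$. Let $W_q^{m,\theta,\phi}$ be the glued version of the quantum subgroup given by \eqref{eq.R} for $0<n<m$ and by
\begin{equation}\label{eq.P}
z^mv_{ij}z^{-m}=\phi^{i-j}v_{ij}.
\end{equation}
The latter has the one-dimensional representation $\delta=D_0\cdots D_{m-1}z^{2m}$, where $D_n$ is the quantum determinant of $v_n$.

\begin{mainthm}[Theorem \ref{T.two}]\label{T.B}
Every compact matrix quantum group of size two that is not of Kac type is, up to conjugating its fundamental representation, exactly one of the following, with $0<q<1$.
\begin{enumerate}
\item $U_q^{S,\theta}$, where $S\subset\N$ is a subsemigroup and $\theta\in\T^{\N\setminus S}$.
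\item The quantum subgroup of $W_q^{m,\theta,\phi}$ given by $\delta^r=1$, where $m\in\N$, $r\in\N_0$, and $\phi,\theta_1,\dots,\theta_{m-1}\in\T$ satisfy
$$\theta_{m-n}=\bar\theta_n,\qquad(\phi^2\theta_1\cdots\theta_{m-1})^r=1.$$
\end{enumerate}
\end{mainthm}

Here $U^+(F)$ corresponds to $S=\N$, and $SU_{\pm q}(2)$ to $m=r=1$. No such list can be expected in the Kac case, which contains the duals of all two-generator groups. Theorem~\ref{T.A} still applies to those $G\subset U_2^+$ with $PG=SO(3)$ or $A_5$.

Let us compare these results with earlier work. Mang and Weber \cite{MW20,MW21} found that the \emph{easy} quantum groups between $U_N$ and $U_N^+$ are indexed by cyclic groups and by semigroups. Mang \cite{Man22} described them through wreath-like graph products, on which our definition of $\tilstar_S$ is modelled (see \cite{CF17} for graph products). Theorem~\ref{T.A} shows that this pattern depends neither on partitions nor on the presence of a classical subgroup. In the setting of fusion categories, Edie-Michell treated small generators of period one, using a grading theorem of Morrison and Snyder \cite{EM18}, and generators of dimension $(1+\sqrt5)/2$ \cite{EM19}. The idea that the non-Kac condition confines all twisting to a torus is taken from \cite{NY16}.

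The proof has three steps. In Section~\ref{sec.words}, we show that a product of bimodules with simple standard invariants is irreducible unless there is a local obstruction. Examining a shortest relation between alternating words is familiar from the work of Liu \cite{Liu15} and Izumi, Morrison, and Penneys \cite{IMP13} on Fibonacci objects; see also \cite{HL26}. In Section~\ref{sec.order}, we organize factorizations of such a product by a partial order. For $u^{\otimes n}$ this order is translation invariant, which produces the semigroup in Section~\ref{sec.class}. In Section~\ref{sec.two}, we compute the generating intertwiners in size two.

\section{Preliminaries}

\subsection{Compact matrix quantum groups}
We refer to \cite{NT13} for the general theory. Representations are unitary, $\bar u$ is the unitary conjugate of $u$, and from now on tensor products are written by juxtaposition. We denote by $O(G)$ the Hopf $*$-algebra of $G$. For a word $\omega$ over $\{\circ,\bullet\}$, let $u^\omega$ be the corresponding product of copies of $u$ and $\bar u$, and let $c(\omega)$ be the number of $\circ$ minus the number of $\bullet$. By Tannaka--Krein duality, the spaces $\Mor(1,u^\omega)$ determine $G$. Monoidal equivalences are always required to match the fundamental representations.

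The \emph{degree of reflection} of $G$ is the number $k\in\N_0$ with $\{c(\omega)\mid\Mor(1,u^\omega)\neq0\}=k\Z$. The category $\Rep G$ is graded by $\Z/k\Z$. By \cite[Theorem~A]{Gro20}, the tensor complexification $G\tiltimes\hat\Z$ has the same space $\Mor(1,u^\omega)$ as $G$ if $c(\omega)=0$, and the zero space otherwise.

We read words as walks on $\Z$, with $\circ$ a step up and $\bullet$ a step down. The \emph{$n$-th window} $\Cat_n(G)$ consists of the spaces $\Mor(u^{\omega_1},u^{\omega_2})$ for all pairs of walks inside $\{0,\dots,n\}$ having the same start and the same end. An \emph{isomorphism} of windows is a family of linear bijections preserving composition, tensor product, and involution. The window $\Cat_1(G)$ is the \emph{standard invariant} of $u$. By Frobenius reciprocity, it carries the same information as $PG$ with its representation $u\bar u$, cf.~\cite{Ban99}.

\subsection{Bimodules}
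Let $\bC$ be the C*-2-category of irreducible Q-systems in $\Rep G$ and bimodules between them \cite{Mug03,CHJP22}. We call the Q-systems \emph{vertices} and say that a $P$--$Q$-bimodule goes \emph{from $P$ to $Q$}. Each $\bC(P,P)$ is a rigid C*-tensor category with irreducible unit, and $\bC(1,1)=\Rep G$. By a \emph{category} we mean a full subcategory of some $\bC(P,P)$ closed under products, conjugates, sums, subobjects, and isomorphisms.

We put $[x,y]:=\dim\Mor(x,y)$ and use Frobenius reciprocity freely. The intrinsic dimension $d$ is additive and multiplicative, and $d(x)=1$ exactly for invertible $x$. We write $L(x)$ and $R(x)$ for the categories generated by $x\bar x$ and $\bar xx$. We write $\bM(x)$ for the 2-category with two formally distinct vertices formed by all sums of subobjects of alternating products of $x$ and $\bar x$.

An \emph{embedding} is a unitary tensor functor or 2-functor that is bijective on morphism spaces. We use the following standard form of Morita theory.

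\begin{prop}[\cite{Mug03,CHJP22,CP22}]\label{P.Q}
Let $\bB$ be a rigid C*-2-category with irreducible units. Fix a vertex $p$ and suppose that for each vertex $r$ there is an irreducible $y_r$ from $p$ to $r$. Then $y_r\bar y_r$ is a Q-system in $\bB(p,p)$, and $b\mapsto y_rb\bar y_s$ identifies $\bB(r,s)$ with the $y_r\bar y_r$--$y_s\bar y_s$-bimodules in $\bB(p,p)$. Every embedding $\bB(p,p)\to\bC(P,P)$ extends to an embedding $\bB\to\bC$, uniquely up to unitary equivalence.
\end{prop}

\subsection{Simple categories}
\begin{defn}\label{D.simple}
A category is \emph{simple} if it has no non-trivial proper subcategory and contains non-unit irreducibles of two different dimensions. A \emph{letter} is an irreducible bimodule $x$ such that $L(x)$ and $R(x)$ are simple. It is \emph{non-split} if $\bM(x)$ has no invertible bimodule between its two vertices.
\end{defn}

A simple category $\cA$ has no invertible object except the unit. Hence every non-unit irreducible $a\in\cA$ is a letter with $L(a)=R(a)=\cA$. If $x$ is a non-split letter, every non-unit irreducible of $\bM(x)$ is a letter. A simple category is either contained in a given category or meets it trivially.

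\begin{lem}
If $G$ is projectively simple, then $u$ is a non-split letter.
\end{lem}
\begin{proof}
An invertible $g\subset u\bar u\cdots u$ would give $u=(u\bar g)g$ with $u\bar g\in L(u)$, which is excluded. In particular, the size $N$ of $u$ is at least two.

Suppose all non-unit irreducibles of $L(u)$ have the same dimension $d$. If $d=1$, the irreducibles form a group of prime order and $u\bar u$ is the sum of all of them. Then $N^2$ is prime, which is absurd. So $d>1$. If there are two non-unit irreducibles $a\not\cong b$, decomposing $a\bar b$ shows that $d$ is an integer, and decomposing $a\bar a$ shows that it divides one. Thus there is only one, and $aa\cong1\oplus ka$. This is impossible for a representation of size greater than one. The same applies to $R(u)$.
\end{proof}

\section{Reduced words}\label{sec.words}

The aim of this section is a criterion for a product of letters to be irreducible. The symbols $\cA$ and $\cB$ always denote simple categories.

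\subsection{Carrying and commuting}
A bimodule $w$ is \emph{left $\cA$-free} if $w\bar w$ contains no non-unit irreducible of $\cA$. For irreducible $w$, this means that $a\mapsto aw$ is fully faithful on $\cA$, since $[aw,a'w]=[\bar a'a,w\bar w]$. \emph{Right} freeness is defined symmetrically. A letter $x$ is left $\cA$-free exactly if $\cA\ne L(x)$.

\begin{defn}
An irreducible $w$ \emph{carries} $\cA$ to $\cB$ if it is left $\cA$-free and right $\cB$-free, and the functors $a\mapsto aw$ and $b\mapsto wb$ have the same essential image.
\end{defn}

In that case, full faithfulness provides a unitary tensor equivalence $\psi\colon\cA\to\cB$ and unitaries $\tau_a\colon aw\to w\psi(a)$, natural and multiplicative in $a$. Conjugating $\tau_{\bar a}$, we get natural and multiplicative unitaries $\psi(a)\bar w\to\bar wa$. In particular, $\bar w$ carries $\cB$ to $\cA$.

\begin{lem}\label{L.carry}
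Let $w$ be irreducible, left $\cA$-free, and right $\cB$-free. Each of the following implies that $w$ carries $\cA$ to $\cB$.
\begin{enumerate}
\item $[aw,wb]\ne0$ for some irreducibles $1\neq a\in\cA$ and $b\in\cB$.
\item $\cB=L(x)$ for a letter $x$ such that $wx$ is not left $\cA$-free.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), both $aw$ and $wb$ are irreducible, so they are isomorphic and $b\ne1$. From $[\bar aw,w\bar b]=[wb,aw]$ we also get $\bar aw\cong w\bar b$. Since $a$ generates $\cA$ and $b$ generates $\cB$, it remains to take products and subobjects. In (2), we have $0\neq[awx,wx]=[aw,wx\bar x]$ for some irreducible $a\ne1$, so (1) applies.
\end{proof}

A \emph{half-braiding} of an object $y$ with $\cA$ is a natural family of unitaries $\sigma_a\colon ay\to ya$, $a\in\cA$, with $\sigma_{ab}=(\sigma_a\otimes\id)(\id\otimes\sigma_b)$. A \emph{crossing} between $\cA$ and a category $\cK$ is a family of half-braidings of all $y\in\cK$ that is also natural and multiplicative in~$y$. We say that $\cA$ \emph{commutes} with $\cK$ if $\cA\not\subset\cK$ and a crossing exists. The crossing then makes $y\boxtimes a\mapsto ya$ an embedding of $\cK\boxtimes\cA$, because $\cA$ and $\cK$ meet trivially. For two simple categories, commutation is symmetric and implies that they are distinct.

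Composing with $\tau$ and its conjugate, we see the following.
\begin{equation}\label{eq.half}
\parbox{.85\textwidth}{If $w$ carries $\cA$ to $\cB$ and $y$ has a half-braiding with $\cB$, then $wy\bar w$ has a half-braiding with $\cA$.}
\end{equation}

\begin{lem}\label{L.cross}
Suppose $\cA\not\subset\cK$. If $\cK$ is generated by self-conjugate objects admitting half-braidings with $\cA$, then there is a unique crossing between $\cA$ and $\cK$.
\end{lem}
\begin{proof}
Take $y,y'\in\cK$ with any half-braidings $\sigma,\sigma'$. We claim that every $T\in\Mor(y,y')$ intertwines them. For an irreducible $a\in\cA$, we have $[ya,y'a]=[y,y']$. Hence
$$\sigma_a'(\id_a\otimes T)\sigma_a^{-1}=\Theta_a(T)\otimes\id_a$$
for an operator $\Theta_a$ on $\Mor(y,y')$. By multiplicativity, the same formula holds for $a\bar a$ with the operator $\Theta_a\Theta_{\bar a}$. Naturality with respect to $1\to a\bar a$ shows that this operator is the identity. For $a\ne 1$, the object $a\bar a$ generates $\cA$, which proves the claim.

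Consequently, half-braidings of objects of $\cK$ are unique, natural, and pass to subobjects. They obviously pass to sums and products.
\end{proof}

\begin{lem}\label{L.letter}
A letter $x$ carries $\cA$ to some $\cA'$ if and only if $\cA$ commutes with $L(x)$. Then $\cA'$ is unique and commutes with $R(x)$. If $x$ belongs to a simple category, then $\cA'=\cA$.
\end{lem}
\begin{proof}
If $x$ carries $\cA$ to $\cA'$, then $\cA\neq L(x)$. So $\cA$ commutes with $L(x)$ by \eqref{eq.half} and Lemma~\ref{L.cross}. Symmetrically, $\cA'$ commutes with $R(x)$. Conversely, an embedding of $L(x)\boxtimes\cA$ extends to $\bM(x)\boxtimes\cA$ by Proposition~\ref{P.Q}. We take for $\cA'$ the copy of $\cA$ at the second vertex.

Suppose $x$ also carries $\cA$ to $\cA''$. Then $xb\cong xb'$ for some letters $b\in\cA'$ and $b'\in\cA''$, so $b'\subset cb$ for an irreducible $c\subset\bar xx$. Since $cb$ is irreducible and $d(b)=d(b')$, we get $c=1$ and $\cA''=\cA'$. The last statement follows from $ax\cong xa$.
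\end{proof}

\subsection{The irreducibility theorem}
A \emph{word} is a composable sequence of letters $w=x_1\cdots x_n$. We use the same symbol for its product.

\begin{defn}
We say that $\cA$ \emph{passes through $w$ to} $\cB$ if there are $\cA=\cA_0,\cA_1,\dots,\cA_n=\cB$ such that $x_i$ carries $\cA_{i-1}$ to $\cA_i$. We call $\cA$ a \emph{left wall} of $w$ if it passes through $x_1\cdots x_{i-1}$ to $L(x_i)$ for some $i$. \emph{Right walls} are defined symmetrically. The word is \emph{reduced} if no $R(x_i)$ is a left wall of $x_{i+1}\cdots x_n$.
\end{defn}

Equivalently, no $L(x_j)$ is a right wall of $x_1\cdots x_{j-1}$. By Lemma~\ref{L.letter}, a left wall of $w$ either equals $L(x_1)$ or commutes with it.

\begin{thm}\label{T.red}
Let $w$ be a reduced word.
\begin{enumerate}
\item The bimodule $w$ is irreducible.
\item It is left (right) $\cA$-free if and only if $\cA$ is not a left (right) wall of $w$.
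\item If $w$ carries $\cA$ to $\cB$, then $\cA$ passes through $w$ to $\cB$.
\end{enumerate}
\end{thm}
\begin{proof}
We use induction on the length $n$. The cases $n\le1$ are clear. Let $n\ge2$ and write $w=x_1\cdots x_n=w'x_n$.

By (2), $w'$ is right $L(x_n)$-free, so $[w,w]=[\bar w'w',x_n\bar x_n]=1$. This proves (1), and it uses only (1) and (2) for the length $n-1$.

For (2), suppose $\cA$ passes through $x_1\cdots x_{i-1}$ to $L(x_i)$. Take a letter $c\subset x_i\bar x_i$ and the corresponding letter $a\in\cA$. Then $aw\cong x_1\cdots x_{i-1}cx_i\cdots x_n\supset w$, so $w$ is not left $\cA$-free. Conversely, suppose $\cA$ is not a left wall. Then $w'$ is left $\cA$-free. If $w$ were not, $w'$ would carry $\cA$ to $L(x_n)$ by Lemma~\ref{L.carry}. By (3) for $w'$, the category $\cA$ would be a left wall after all.

We now have (2) up to length $n$ and therefore (1) up to length $n+1$. Call $(\cA,w,\cB)$ \emph{bad} if it is a counterexample to (3) of length $n$. In a bad triple, $\cA$ is not a left wall of $w$.

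\emph{Step 1. In a bad triple, $\cA$ does not commute with $L(x_1)$, and $\cB$ does not commute with $R(x_n)$.}
By symmetry, it suffices to prove the first claim. Write $w=x_1t$ and suppose $x_1$ carries $\cA$ to $\cA'$. Then $\cA'$ is not a left wall of $t$. Take a letter $a\in\cA$ and the corresponding letters $a'\in\cA'$, $b\in\cB$. Then $x_1a't\cong aw\cong x_1tb$, so $[ca't,tb]\neq0$ for an irreducible $c\subset\bar x_1x_1$.

The word $a't$ is reduced. The category $R(x_1)$ is not its left wall: it differs from $\cA'$, it is carried by $a'$ to itself, and it is not a left wall of $t$. By (2), $ca't$ is irreducible. So is $tb$, because $x_1tb$ is. Comparing dimensions, we get $c=1$. Now $t$ is left $\cA'$-free by (2), and right $\cB$-free because $\bar tt\subset\bar ww$. By Lemma~\ref{L.carry}, it carries $\cA'$ to $\cB$. By induction, $\cA'$ passes through $t$ to $\cB$, so the triple is not bad.

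\emph{Step 2. If $(\cA,w,\cB)$ is bad and $a\in\cA$ is any letter, then $(L(x_1),aw',L(x_n))$ is bad.}
The word $aw'x_n$ is reduced, so $aw'$ is reduced and right $L(x_n)$-free. By Step~1, $L(x_1)$ neither equals $\cA=L(a)$ nor commutes with it. Hence it does not pass through $aw'$ and is not its left wall. In particular, $aw'$ is left $L(x_1)$-free. On the other hand, $aw'x_n\cong wb$ for some $b$, and $wb$ begins with $x_1$, so it is not left $L(x_1)$-free. By Lemma~\ref{L.carry}, $aw'$ carries $L(x_1)$ to $L(x_n)$.

\emph{Step 3. There is no bad triple.}
Keep the notation of Step~2 and write $w'=w''y$ with $y=x_{n-1}$. Take letters $c\in L(x_1)$ and $e\in L(x_n)$ with $caw'\cong aw'e$. Then $d(c)=d(e)$ and
$$[\bar acaw'',\,w''ye\bar y]\ne0.$$
The word on the left is reduced, because $aw''$ is and because $\cA$ and $L(x_1)$ are distinct and do not commute. The word on the right is reduced, because $w'e$ is and because $R(y)$ and $L(x_n)$ are distinct and do not commute. The latter is Step~1 applied to the triple from Step~2. Both words have length $n+1$, so they are irreducible and hence isomorphic. Comparing dimensions gives $d(a)=d(y)$. This holds for every letter $a\in\cA$, contradicting Definition~\ref{D.simple}.
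\end{proof}

\begin{rem}
The condition on dimensions in Definition~\ref{D.simple} cannot be dropped for general tensor categories. Two non-commuting Fibonacci objects may satisfy $\rho\mu\rho\cong\mu\rho\mu$ \cite{IMP13,Liu15}.
\end{rem}

\section{The order of a reduced word}\label{sec.order}

In this section, we describe all bimodules and morphisms generated by a reduced word of non-split letters.

\subsection{Swaps and systems}
Let $xy$ be a word such that $R(x)$ commutes with $L(y)$. By Proposition~\ref{P.Q}, the embedding of $R(x)\boxtimes L(y)$ extends to $\bM(x)\boxtimes\bM(y)$. The four vertices form a square, which we call a \emph{product square}. Its other two sides give a word $y'x'\cong xy$, called the \emph{swap} of $xy$. By Lemma~\ref{L.cross}, the swap is unique up to equivalence of its middle vertex.

Put $[n]:=\{1,\dots,n\}$. Let $\prec$ be a partial order on $[n]$ such that $i\prec j$ implies $i<j$. Its \emph{ideals} (downward closed subsets) form a graph, in which ideals $I$ and $I+i:=I\sqcup\{i\}$ are joined by an edge of \emph{colour} $i$. Suppose each ideal $I$ is assigned a vertex $P_I$, and each edge a non-split letter $x_{I,i}$ from $P_I$ to $P_{I+i}$. We call $L(x_{I,i})$ the \emph{wall of colour $i$ at $I$}, and $R(x_{I,i})$ the wall of colour $i$ at $I+i$.

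\begin{defn}
These data form a \emph{system} for the word $x_1\cdots x_n$ if
\begin{enumerate}
\item[(S1)] $x_{[i-1],i}=x_i$ for all $i$,
\item[(S2)] every square $I$, $I+i$, $I+j$, $I+i+j$ of the graph is a product square,
\item[(S3)] the walls at each ideal are pairwise distinct, and those of comparable colours do not commute.
\end{enumerate}
\end{defn}

A \emph{path word} is a word following a walk in the graph, where each letter is a non-unit irreducible of some $\bM(x_{I,i})$. Such a letter has colour $i$, and it either moves along the edge or stays at one of its ends. A path word is \emph{normal} unless it has two letters of the same colour $i$ with only colours incomparable with $i$ between them.

\begin{lem}\label{L.normal}
In a system, a wall of colour $i$ passes through an adjacent letter of colour $j$ if and only if $i$ and $j$ are incomparable. It then arrives at the wall of colour~$i$. Normal path words are reduced. Every path word is a direct sum of normal ones with the same endpoints.
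\end{lem}
\begin{proof}
Two edges of incomparable colours at one ideal span a square. So the first two claims follow from (S2), (S3), and Lemma~\ref{L.letter}. Since the walls at an ideal are distinct, normal words are reduced. By (S2), adjacent letters of incomparable colours can be exchanged. In a word that is not normal, we can thus make two letters of the same colour adjacent. They lie in the same $\bM(x_{I,i})$, where we decompose their product. This gives a sum of shorter path words.
\end{proof}

By Theorem~\ref{T.red}, a non-empty normal word is irreducible of dimension greater than one, so it does not contain the unit.

\begin{prop}\label{P.system}
Every reduced word of non-split letters has a system. Its order $\prec$ depends only on the word, and restricts to the order of each subword $x_i\cdots x_j$.
\end{prop}
\begin{proof}
Suppose we have a system for $x_1\cdots x_n$, and let $x_1\cdots x_nx$ be reduced. Put $\cA:=L(x)$. By (S2), all increasing paths from an ideal $I$ to $[n]$ have isomorphic products, which we denote by $p_I$. Put $\cR_I:=R(p_I)$ and $\cR:=\cR_\emptyset$. Note that $\cR_J\subset\cR_I$ for $J\supset I$.

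First, we show that
\begin{equation}\label{eq.new}
\cA\not\subset\cR.
\end{equation}
Otherwise, a letter $a\in\cA$ is a normal path word $y_1\cdots y_k$ starting at $[n]$. Then $y_1\bar y_1\subset a\bar a$, so $\cA$ is a wall at $[n]$. Some increasing path from $\emptyset$ ends with the corresponding edge, so $p_\emptyset$ is not right $\cA$-free. By Theorem~\ref{T.red}, $\cA$ is a right wall of $x_1\cdots x_n$, a contradiction.

Let $\mathscr K$ be the set of ideals $I$ such that $\cA$ commutes with $\cR_I$. It contains $[n]$ and is closed upwards. We claim that it is closed under intersections. Given $I$ and $J$, take increasing paths $s$ from $I\cap J$ to $I$, $t'$ from $I\cap J$ to $J$, $t$ from $I$ to $I\cup J$, and $s'$ from $J$ to $I\cup J$. The colours in $I\setminus J$ are incomparable with those in $J\setminus I$, so $\bar st'\cong t\bar s'$. Therefore
$$\bar p_{I\cap J}p_{I\cap J}\cong\bar p_I\,t\bar s'\,p_J\subset\bar p_I\,t\,p_{I\cup J}\bar p_{I\cup J}\,\bar s'\,p_J\cong\bar p_Ip_I\,\bar p_Jp_J.$$
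Thus $\cR_{I\cap J}$ is generated by $\cR_I$ and $\cR_J$. The claim follows from \eqref{eq.new} and Lemma~\ref{L.cross}.

Let $I_0$ be the least element of $\mathscr K$ and put $\cD:=\cR_{I_0}$. We extend the order by declaring $i\prec n+1$ exactly for $i\in I_0$. The new ideals are the sets $I+(n+1)$ with $I\supset I_0$. Let $\bD$ be the 2-category whose vertices are the old ideals $I\supset I_0$ and whose bimodules are those generated by the edges between them. Since $x_{I,i}\subset p_I\bar p_{I+i}$, its category at $[n]$ is $\cD$. By Proposition~\ref{P.Q}, the embedding of $\cD\boxtimes\cA$ extends to an embedding of $\bD\boxtimes\bM(x)$, which we may take to extend the inclusions of $\bD$ and $\bM(x)$. This defines the new vertices and edges, and it gives (S1) and (S2).

At the new ideals, (S3) is inherited from $\bD$. Consider an old ideal $I\supset I_0$ with its new wall $\cA_I$, which $p_I$ carries to $\cA$. By construction, $\cA_I$ commutes with the walls of colours outside $I_0$. Any other wall at $I$ is $R(y)$, where $y=x_{J,i}$, $I=J+i$, and $i\in I_0$. We have $\bar p_Jp_J\cong\bar p_I\bar yyp_I$. If $\cA_I=R(y)$, this object contains a letter of $\cA$, contradicting \eqref{eq.new}. If $\cA_I$ commutes with $R(y)$, then $J\in\mathscr K$ by \eqref{eq.half} and Lemma~\ref{L.cross}, contradicting $i\in I_0$. This proves (S3), and existence follows by induction.

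In any system, successive swaps of the given word produce exactly the maximal increasing paths. Since swaps are unique, the word determines the set of linear extensions of $\prec$, and hence $\prec$. Finally, the ideals between $[i-1]$ and $[j]$ form a system for $x_i\cdots x_j$.
\end{proof}

\subsection{Generators and relations}
We keep the notation $\cR$, $\cD$, $\cA$ from the last proof. A \emph{diagram} is a morphism obtained by tensor products and compositions from morphisms of $\cR$ (drawn red), morphisms of $\cA$ (drawn blue), and the crossing between $\cA$ and $\cD$ or its inverse.

\begin{prop}\label{P.gen}
All morphisms between products of objects of $\cR$ and $\cA$ are linear combinations of diagrams. The linear relations between diagrams depend only on the tensor categories $\cD\subset\cR$ and $\cA$.
\end{prop}
\begin{proof}
A product of objects of $\cR$ and $\cA$ is a sum of path words from $[n]$ to $[n]$ in the system for $x_1\cdots x_nx$. We check that its decomposition into normal words is implemented by linear combinations of diagrams. By Proposition~\ref{P.Q}, each vertex of the system is represented by a Q-system, and each letter by a bimodule, in $\cR$ or in $\cD\boxtimes\cA$. A path word is then the range of a projection in the product of these bimodules. This projection is built from the actions of the Q-systems, so it is a linear combination of diagrams. Every edge and every square lies entirely in the old system or entirely in $\bD\boxtimes\bM(x)$. Hence each step in the proof of Lemma~\ref{L.normal} uses a morphism of $\cR$ or of $\cD\boxtimes\cA$, as required. Only the empty normal word contains the unit. So all morphisms from the unit are spanned by diagrams, and the first claim follows by Frobenius reciprocity.

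A linear combination $T$ of diagrams vanishes exactly if $\Tr(T^*T)=0$. It therefore suffices to show that a closed diagram equals the value of its red part in $\cR$ times the value of its blue part in $\cA$. Choose a blue connected component with no other blue component in its bounded faces. These faces are discs, and all red strands leaving them are labelled by objects of $\cD$. Since $\cD$ is full in $\cR$, the content of each face is a morphism of $\cD$. A neighbourhood of the component together with these faces is thus a diagram in $\cD\boxtimes\cA$. There, the blue component can be erased at the cost of its value. We conclude by induction on the number of blue components.
\end{proof}

\section{Projectively simple quantum groups}\label{sec.class}

Throughout this section, $G=(C(G),u)$ and $G'=(C(G'),u')$ are projectively simple. We apply the previous results to the words $u^n$.

If $u^{n+1}$ is reduced, then $L(u)\not\subset R(u^n)$ by \eqref{eq.new}. If $u^m$ is reduced and $u^{m+1}$ is not, then $L(u)$ is a right wall of $u^m$, so $L(u)\subset R(u^m)$ by Theorem~\ref{T.red}. Hence $G$ is aperiodic if and only if all $u^n$ are reduced. Otherwise, its period is the largest $m$ such that $u^m$ is reduced.

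\begin{prop}\label{P.window}
Suppose $u^n$ and $u'^n$ are reduced and have the same order. For every isomorphism $\Phi_1\colon\Cat_1(G)\to\Cat_1(G')$, there is a unique isomorphism $\Phi_n\colon\Cat_n(G)\to\Cat_n(G')$ restricting to $\Phi_1$ on each $\{i,i+1\}$.
\end{prop}
\begin{proof}
We pass from $n$ to $n+1$. Put $\cR=R(u^n)$ and $\cA=L(u)$, and let $\cD\subset\cR$ be as in Section~\ref{sec.order}. Closed walks at $n$ inside $\{0,\dots,n+1\}$ are products of objects of $\cR$ and~$\cA$. Joining both ends of an arbitrary walk to $n$ identifies the morphisms of $\Cat_{n+1}(G)$ with bimodule maps between such closed walks, as in Proposition~\ref{P.Q}. So it suffices to extend $\Phi_n$ and $\Phi_1$ to closed walks at $n$.

These isomorphisms give equivalences $\cR\to\cR'$ and $\cA\to\cA'$. The first one maps $\cD$ to $\cD'$. Indeed, $\cD=R(p_{I_0})$, where $p_{I_0}$ is a final segment of a word obtained from $u^n$ by swaps prescribed by the order, and swaps are unique. By Proposition~\ref{P.gen}, there is exactly one extension mapping the crossing to the crossing. By Lemma~\ref{L.cross}, every extension does so.
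\end{proof}

\begin{rem}\label{R.glue}
Suppose that $G$ and $G'$ have degree of reflection zero, and that $\Phi_1$ has a unique extension $\Phi_n$ for every $n$. By uniqueness, $\Phi_{n+1}$ restricts to $\Phi_n$ both on $\{0,\dots,n\}$ and on $\{1,\dots,n+1\}$. Hence the induced maps on $\Mor(u^{\omega_1},u^{\omega_2})$, $c(\omega_1)=c(\omega_2)$, do not depend on how the walks are placed in a window. All other intertwiner spaces vanish, so we get a monoidal equivalence.
\end{rem}

\subsection{The aperiodic case}
Let $G$ be aperiodic. By Proposition~\ref{P.system}, there is a set $S(G)\subset\N$ such that the order of every $u^n$ is given by
$$i\prec j\quad\Longleftrightarrow\quad j-i\in S(G).$$
By transitivity, $S(G)$ is a subsemigroup.

\begin{lem}\label{L.model}
For any projectively simple $G$ and any subsemigroup $S\subset\N$, the quantum group $G\tilstar_S\hat\Z$ has the same standard invariant as $G$, is aperiodic, and has semigroup $S$.
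\end{lem}
\begin{proof}
Put $u_i:=z^iuz^{-i}$. Before gluing, the Hopf $*$-algebra is $O_S\rtimes\Z$. Here $O_S$ is the universal algebra generated by copies of $O(G)$ indexed by $\Z$, where distinct copies $i$ and $j$ commute if $|i-j|\notin S$. Applying the counit to all other copies, we see that two copies generate their tensor product if $|i-j|\notin S$, and their free product otherwise.

So $uz$ has the same standard invariant as $u$. For $i\ne j$, the categories $R(u_i)$ and $L(u_j)$ are distinct, and they commute exactly if $|i-j|\notin S$. In that case $u_j$ carries $R(u_i)$ to itself, and the swap of $u_iu_j$ is $u_ju_i$. Hence $u_0\cdots u_{n-1}$ is reduced and its order is given by $S$. The word $(uz)^n$ differs from it only by inserting invertible objects, which affects neither property.
\end{proof}

\begin{thm}\label{T.aper}
Two aperiodic projectively simple quantum groups are monoidally equivalent if and only if they have isomorphic standard invariants and the same semigroup. In particular, such a quantum group $G$ is monoidally equivalent to $G\tilstar_S\hat\Z$ for $S=S(G)$ and for no other $S$.
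\end{thm}
\begin{proof}
Both data are invariants of monoidal equivalence. If $c(\omega)\ne0$, then $u^\omega$ is a path word between distinct ideals in the system of some $u^n$. By Lemma~\ref{L.normal}, it does not contain the unit. So the degree of reflection is zero, and we apply Proposition~\ref{P.window}, Remark~\ref{R.glue}, and Lemma~\ref{L.model}.
\end{proof}

\subsection{The periodic case}
Let $G$ have period $m$. Then $R(u)$ passes through $u^{m-1}$ to $L(u)$. That is, there are categories
$$R(u)=\cA_{m-1},\ \cA_{m-2},\ \dots,\ \cA_0=L(u)$$
such that $u$ carries $\cA_i$ to $\cA_{i-1}$ for $0<i<m$. We read the indices modulo $m$. The resulting tensor equivalence $\mu\colon R(u)\to L(u)$ is called the \emph{monodromy}.

\begin{thm}\label{T.per}
Let $G$ be projectively simple, with period $m$ and degree of reflection~$k$.
\begin{enumerate}
\item The order of $u^m$ is trivial. The wall of colour $i$ at $[j]$ is $\cA_{i-j-1}$.
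\item The neutral component of the $\Z/k\Z$-grading of $\Rep G$ is $L(u^m)=R(u^m)$. It is equivalent to $(\Rep PG)^{\boxtimes m}$.
\item The standard invariant, the period, and the monodromy determine $G\tiltimes\hat\Z$ up to monoidal equivalence.
\item There is a central one-dimensional representation $g$ of $G\tiltimes\hat\Z$, of degree $k$, such that $G$ is the quantum subgroup given by $g=1$.
\end{enumerate}
\end{thm}
\begin{proof}
The formula in (1) holds for $j=i-1$ and $j=i$. From there, the wall of colour $i$ is carried through all the other letters of $u^m$. So (1) follows from Lemma~\ref{L.normal}.

Let $\cN$ be generated by $\cA_0,\dots,\cA_{m-1}$. A normal path word uses each colour at most once. Hence the closed ones at any $[j]$ are the products $a_0\cdots a_{m-1}$ of irreducibles $a_i\in\cA_i$, and such a product contains the unit only if all its factors are trivial. In particular, $\cA_i$ is not contained in the category generated by $\cA_0,\dots,\cA_{i-1}$. Lemma~\ref{L.cross} gives inductively $\cN\simeq\cA_0\boxtimes\cdots\boxtimes\cA_{m-1}$. All closed path words at $[j]$ lie in $\cN$, and each $\cA_i$ is a left and a right wall of $u^m$. Therefore
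$$\cN=L(u^m)=R(u^m),\qquad u\cN\bar u\subset\cN,\qquad\bar u\cN u\subset\cN.$$
By induction on the length, $u^\omega\in\cN$ whenever $c(\omega)=0$. If $c(\omega)\in k\Z$, choose $\omega'$ with $c(\omega')=-c(\omega)$ and $1\subset u^{\omega'}$. Then $u^\omega\subset u^{\omega\omega'}\in\cN$. This proves (2).

For (3), note that $G$ and $G\tiltimes\hat\Z$ have the same windows. Suppose $G'$ has period $m$, and that $\Phi_1$ intertwines the monodromies up to a unitary monoidal natural isomorphism. Proposition~\ref{P.window} gives $\Phi_n$ for $n\le m$. For $n\ge m$, we have $L(u)\subset R(u^m)\subset R(u^n)$. So extending $\Phi_n$ and $\Phi_1$ to closed walks at $n$ amounts to choosing a unitary monoidal natural isomorphism between the two functors that they induce on $L(u)$. These functors are $\mu'\Phi_1\mu^{-1}$ and $\Phi_1$, so it exists. It is unique, since a monoidal natural automorphism is trivial on $a\bar a$ for any irreducible $a$, and hence on a simple category. Now use Remark~\ref{R.glue}.

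Finally, a vector $\xi$ fixed by $u^\omega$ satisfies $(uz)^\omega\xi=z^{c(\omega)}\xi$ in $G\tiltimes\hat\Z$. So the central element $g:=z^k$ is a representation of $G\tiltimes\hat\Z$. The relation $g=1$ holds in $G$ and restores all of its fixed vectors, which proves (4).
\end{proof}

\section{Quantum groups of size two}\label{sec.two}

The purpose of this section is to prove Theorem~\ref{T.B}. Windows are now compared as concrete spaces of linear maps.

\subsection{Weights and crossings}
Let $G=(C(G),u)$ be of size two and not of Kac type. Then $u$ is irreducible, since otherwise $G$ would be a group dual. Its Woronowicz operator satisfies $\Tr\rho=\Tr\rho^{-1}$ and $\rho\neq1$. After a unitary conjugation, $\rho=\diag(q^{-1},q)$ in the basis $e_0,e_1$, for a unique $0<q<1$. We normalize $SU_q(2)=O^+(F)$ in the same way, so $G\subset U^+(F)$. The remaining freedom is conjugation by the matrices $\rho^{it}$, which preserves all intertwiners.

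We give $e_0,e_1$ the \emph{weights} $0,1$, and the conjugate basis vectors the weights $0,-1$. Weights add in tensor products. On $u^\omega$ with $c(\omega)=0$ we have $\rho=q^{2\wt}$, so intertwiners between such representations preserve weights.

We use three known facts.
\begin{itemize}
\item The projective version of $U^+(F)$ is $SO_q(3)$ \cite{Ban97}.
\item Every proper quantum subgroup of $SO_q(3)$ is contained in the circle $\T\subset SO_q(3)$ that defines the weights \cite{Pod95}.
\item Every finite-dimensional $*$-representation of the Hopf $*$-algebra of a compact quantum group factors through a quantum subgroup of Kac type \cite{Sol05}. For $SO_q(3)$, it thus factors through $\T$.
\end{itemize}
The circle has two independent fixed vectors in $u\bar u$. Since $u$ is irreducible, we must have $PG=SO_q(3)$. Hence $\Cat_1(G)=\Cat_1(SU_q(2))$, and $G$ is projectively simple.

\begin{lem}\label{L.char}
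A crossing between $L(u)$ and a category $\cD\subset\Rep G$ is of the form
$$e\otimes f\mapsto\chi_y^{\wt(e)}f\otimes e,$$
where the $\chi_y$ are unitaries on the spaces of the representations $y\in\cD$, natural in $y$ and with $\chi_{yy'}=\chi_y\otimes\chi_{y'}$.
\end{lem}
\begin{proof}
Fix $y$ and let $U_a$ be the half-braiding $\sigma_a$ followed by the flip. The unitaries $U_a$ are natural in $a$ and satisfy $U_{ab}=(U_a)_{13}(U_b)_{23}$. Hence $U_a=(\id\otimes\pi)(a)$ for a $*$-representation $\pi$ of $O(SO_q(3))$ on the space of $y$. It factors through $O(\T)$, so it is given by a single unitary $\chi_y$. The properties of $\chi$ follow by taking $e$ of weight one.
\end{proof}

\subsection{The models}
Put $H:=U_q(2)$. It contains the matrices $\diag(1,t)$, $t\in\T$. So $O(H)$ is bigraded, with $v_{ij}$ of bidegree $(i,j)$. The quantum determinant is central of bidegree $(1,1)$, and $L(v)=R(v)$. Relations \eqref{eq.R} say that
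\begin{equation}\label{eq.bideg}
yx=\theta_n^{ik-jl}xy
\end{equation}
for $x\in O(H)$ of bidegree $(i,j)$ and $y\in z^nO(H)z^{-n}$ of bidegree $(k,l)$. Equivalently, the \emph{twisted flip}
$$\Sigma(\theta_n)\colon e\otimes f\mapsto\theta_n^{\wt(e)\wt(f)}f\otimes e$$
is an intertwiner for representations of these two copies of $H$. Its inverse is $\Sigma(\bar\theta_n)$. Relation \eqref{eq.P} says that $\diag(1,\phi)\in\Mor(v_{-m},v)$. So all these relations define quantum subgroups of $H*\hat\Z$.

Copies of $O(H)$, every two of which are subject to a relation of the form \eqref{eq.bideg}, generate their \emph{twisted tensor product}. This is the usual tensor product coalgebra, with the multiplication twisted by a bicharacter of the grading. Before gluing, $U_q^{\emptyset,\theta}$ is thus given by the crossed product by the shift of such a product indexed by~$\Z$. Likewise, $W_q^{m,\theta,\phi}$ comes from the twisted tensor product of $m$ copies, crossed by the automorphism
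$$v_0\mapsto v_1\mapsto\cdots\mapsto v_{m-1}\mapsto(\phi^{i-j}v_{ij})_{ij}.$$
This map respects \eqref{eq.bideg} because $\theta_{m-n}=\bar\theta_n$. It follows that $W_q^{m,\theta,\phi}$ is not of Kac type, has degree of reflection zero, and has period $m$, with $\cA_i=L(v_i)$. A walk in the $m$-th window involves only $m$ consecutive copies, so
\begin{equation}\label{eq.same}
\Cat_m(W_q^{m,\theta,\phi})=\Cat_m(U_q^{\emptyset,\theta}),
\end{equation}
where the $\theta_n$ with $n\ge m$ are arbitrary on the right.

\begin{lem}
The quantum group $U_q^{S,\theta}$ has the standard invariant of $SU_q(2)$. It is aperiodic with semigroup $S$.
\end{lem}
\begin{proof}
Any choice of additional numbers $\theta_n$, $n\in S$, maps the unglued algebra onto that of some $U_q^{\emptyset,\theta}$. So $O(H)$ embeds, and the categories $L(v_i)$ are distinct. For $n\in S$, a crossing between $L(v_0)$ and $L(v_n)$ would have to equal $\Sigma(\theta_n)$ for each such choice, by Lemma~\ref{L.cross}. So there is none. For $0<|i-j|\notin S$, the twisted flips show that the swap of $v_iv_j$ is $v_jv_i$. We conclude as in Lemma~\ref{L.model}.
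\end{proof}

\subsection{The classification}
\begin{prop}\label{P.theta}
Suppose $u^n$ is reduced and its order is given by a subsemigroup~$S$. Then there are unique $\theta_p\in\T$, for $0<p<n$ and $p\notin S$, such that $\Cat_n(G)=\Cat_n(U_q^{S,\theta})$. This equality holds for any values of the remaining $\theta_p$.
\end{prop}
\begin{proof}
We know this for $n=1$. Assume it for $n$, and let $u^{n+1}$ be reduced with order given by $S$. By induction, the categories $\cR=R(u^n)$, $\cD\subset\cR$, and $\cA=L(u)$ have the same spaces and intertwiners for $G$ as for the model $U_q^{S,\theta}$. By Proposition~\ref{P.gen} and Lemma~\ref{L.cross}, the windows $\Cat_{n+1}$ coincide if and only if the two crossings between $\cA$ and $\cD$ are the same linear maps.

In the model, we have $u^n=z^nv_{-n}\cdots v_{-1}$. Let $n_1<\dots<n_k$ be the elements of $[n]\setminus S$, and put $y_j:=v_{-n_j}\cdots v_{-n_1}$. Then $\cD=R(y_k)$. The Q-systems
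$$\bar y_1y_1\subset\cdots\subset\bar y_ky_k$$
are embedded in $\bar u^nu^n$ by twisted flips involving only $\theta_p$ with $p<n$. As algebras, they form the chain $M_2\subset M_2^{\otimes2}\subset\dots\subset M_2^{\otimes k}$. The adjoint of the unit is a product functional, whose density on each factor is a multiple of $\rho$ or $\rho^{-1}$.

Take $\chi$ from Lemma~\ref{L.char} for the crossing of $G$. By naturality, it acts on $M_2^{\otimes k}$ as an algebra automorphism preserving the chain and the functional. It then preserves the relative commutants in the chain, which are the individual factors. On the $j$-th factor, it is conjugation by a matrix commuting with $\rho$, that is, by a diagonal one. Being unitary, it acts there as $t_j^{\wt}$ for some $t_j\in\T$. Since $\bar y_ky_k$ generates $\cD$, the numbers $t_1,\dots,t_k$ determine the crossing. For the model, they are $\bar\theta_{n_1},\dots,\bar\theta_{n_k}$.

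If $n_j<n$, the crossing between $\cA$ and $R(y_j)$ involves only walks in $\{1,\dots,n+1\}$. It therefore belongs to a translate of $\Cat_n$, and $t_j=\bar\theta_{n_j}$ by induction and Lemma~\ref{L.cross}. So the two crossings agree if $n\in S$. If $n\notin S$, they agree exactly for $\theta_n=\bar t_k$.
\end{proof}

\begin{prop}\label{P.W}
If $G$ has period $m$, then $G\tiltimes\hat\Z=W_q^{m,\theta,\phi}$ for unique $\phi,\theta_1,\dots,\theta_{m-1}\in\T$ with $\theta_{m-n}=\bar\theta_n$.
\end{prop}
\begin{proof}
By Theorem~\ref{T.per} and Proposition~\ref{P.theta}, we have $\Cat_m(G)=\Cat_m(U_q^{\emptyset,\theta})$ for unique $\theta_1,\dots,\theta_{m-1}$. The wall of colour $i$ at $[j]$ is $\cA_{i-j-1}$ for $G$, and $L(v_{i-j-1})$ for the model. Looking at the colours $1$ and $n+1$ at $\emptyset$, we see that the crossing of $\cA_0$ with $\cA_n$ is $\Sigma(\theta_n)$. Looking at the colours $1$ and $m-n+1$ at $[m-n]$, we see that the crossing of $\cA_n$ with $\cA_0$ is $\Sigma(\theta_{m-n})$. These are mutually inverse by uniqueness, so $\theta_{m-n}=\bar\theta_n$.

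Let $a$ be the three-dimensional irreducible representation in $v\bar v$, acting on a space $V$ with weights $-1,0,1$. For $U_q^{\emptyset,\theta}$, fix isometric embeddings of $a$ into $u\bar u$ and of $z^{-m}az^m$ into $\bar u^mu^m$. Their ranges are invariant also for $G$, so they define representations $b$ and $b'$ of $G$ on $V$. These satisfy $\Mor(1,bb)=\Mor(1,aa)=\Mor(1,b'b')$. They are the three-dimensional irreducibles of $L(u)$ and of the wall of colour $1$ at $[m]$. For $G$, both categories equal $\cA_0$, so there is a unitary $T\in\Mor(b',b)$.

The operator $T$ preserves weights, so $T=\diag(s_{-1},s_0,s_1)$. Since $T\otimes T$ preserves the line $\Mor(1,aa)$, we have $s_{-1}s_1=s_0^2$. Hence $T$ is a multiple of $\phi^{\wt}$ for a unique $\phi\in\T$. Applied to $W_q^{m,\theta,\phi}$, this procedure returns the given $\theta$ and $\phi$, by \eqref{eq.same} and \eqref{eq.P}.

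It remains to show that $(q,m,\theta,\phi)$ determines $G\tiltimes\hat\Z$. Let $G'\supset G$ be the quantum group whose intertwiners are generated by $\Cat_m(G)$ and by $T$, the latter viewed in $\Mor(\bar u^mu^m,u\bar u)$. It depends only on these parameters and has degree of reflection zero. We have $\Cat_m(G')=\Cat_m(G)$. The period of $G'$ is at most $m$ because of $T$, and at least $m$ because $G\subset G'$. By Theorem~\ref{T.per}, every $u'^\omega$ with $c(\omega)=0$ lies in $L(u'^m)$. On this category, restriction to $G$ is fully faithful, since the $m$-th windows agree. So $G'$ and $G$ have the same fixed vectors for all such $\omega$. That is, $G'=G\tiltimes\hat\Z$.
\end{proof}

\begin{thm}\label{T.two}
Up to conjugation, the non-Kac compact matrix quantum groups of size two are the $U_q^{S,\theta}$ and the quantum subgroups of $W_q^{m,\theta,\phi}$ given by $\delta^r=1$, with the parameters listed in Theorem~\ref{T.B}. Distinct parameters give non-conjugate quantum groups.
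\end{thm}
\begin{proof}
We normalize $u$ as above, which determines $q$ and all intertwiner spaces. If $G$ is aperiodic, it has degree of reflection zero, so it is determined by its windows. Proposition~\ref{P.theta} then gives $G=U_q^{S,\theta}$ with $S=S(G)$ and a unique $\theta$.

Let $G$ have period $m$ and degree of reflection $k$. By Proposition~\ref{P.W} and Theorem~\ref{T.per}, it is obtained from a unique $W:=W_q^{m,\theta,\phi}$ by trivializing a central one-dimensional representation of degree $k$. We determine these representations.

For $c(\omega)=k$, the representation $u^\omega$ of $W$ is equivalent to $y_0\cdots y_{m-1}z^k$. Here $y_i$ is a representation of the $i$-th copy of $H$, whose degree is the number of $p\in\{0,\dots,k-1\}$ congruent to $i$ modulo $m$. Irreducible representations of $H$ of odd degree have even size. So a one-dimensional constituent can exist only if all these numbers are even, that is, $k=2mr$. We have $\delta\subset u^{2m}$. The neutral component of $\Rep W$ has no non-trivial one-dimensional representation, so $\delta^r$ is the only one of degree $2mr$.

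By \eqref{eq.bideg} and \eqref{eq.P}, $\delta$ commutes with $z$ and
$$\delta u_{ij}\delta^{-1}=(\phi^2\theta_1\cdots\theta_{m-1})^{i-j}u_{ij}.$$
Thus $\delta^r$ is central exactly under the stated condition.

Conversely, let $\delta^r$ be central with $r>0$. It is a unit of degree $2mr$ in the $\Z$-graded algebra $O(W)$. So the ideal generated by $\delta^r-1$ is $\Z/2mr\Z$-homogeneous and contains no non-zero $\Z$-homogeneous element. Hence the corresponding quantum subgroup has degree of reflection $2mr$ and tensor complexification $W$. In particular, it is not of Kac type, and it determines all the parameters.
\end{proof}

\begin{thebibliography}{CHJP22}
\bibitem[Ban97]{Ban97} T.~Banica, Le groupe quantique compact libre $U(n)$, \emph{Comm. Math. Phys.} 190 (1997).
\bibitem[Ban99]{Ban99} T.~Banica, Representations of compact quantum groups and subfactors, \emph{J. Reine Angew. Math.} 509 (1999).
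\bibitem[CF17]{CF17} M.~Caspers and P.~Fima, Graph products of operator algebras, \emph{J. Noncommut. Geom.} 11 (2017).
\bibitem[CHJP22]{CHJP22} Q.~Chen, R.~Hern\'andez Palomares, C.~Jones, and D.~Penneys, Q-system completion for C* 2-categories, \emph{J. Funct. Anal.} 283 (2022).
\bibitem[CP22]{CP22} Q.~Chen and D.~Penneys, Q-system completion is a 3-functor, \emph{Theory Appl. Categ.} 38 (2022).
\bibitem[EM18]{EM18} C.~Edie-Michell, Classifying fusion categories $\otimes$-generated by an object of small Frobenius--Perron dimension, arXiv:1810.05717.
\bibitem[EM19]{EM19} C.~Edie-Michell, A complete classification of unitary fusion categories tensor generated by an object of dimension $\frac{1+\sqrt5}{2}$, arXiv:1904.08909.
\bibitem[Gro20]{Gro20} D.~Gromada, Gluing compact matrix quantum groups, arXiv:2006.13656.
\bibitem[HL26]{HL26} H.~He and Z.~Liu, Coxeter rigidity and ADE classification of Fibonacci-generated tensor categories, arXiv:2610.41811.
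\bibitem[IMP13]{IMP13} M.~Izumi, S.~Morrison, and D.~Penneys, Fusion categories between $\mathcal C\boxtimes\mathcal D$ and $\mathcal C*\mathcal D$, arXiv:1308.5723.
\bibitem[Liu15]{Liu15} Z.~Liu, Composed inclusions of $A_3$ and $A_4$ subfactors, \emph{Adv. Math.} 279 (2015).
\bibitem[Man22]{Man22} A.~Mang, \emph{Classification and homological invariants of compact quantum groups of combinatorial type}, PhD thesis, Saarland University, 2022.
\bibitem[Mro14]{Mro14} C.~Mrozinski, Quantum groups of $GL(2)$ representation type, \emph{J. Noncommut. Geom.} 8 (2014).
\bibitem[M\"ug03]{Mug03} M.~M\"uger, From subfactors to categories and topology I, \emph{J. Pure Appl. Algebra} 180 (2003).
\bibitem[MW20]{MW20} A.~Mang and M.~Weber, Categories of two-colored pair partitions, Part I: Categories indexed by cyclic groups, \emph{Ramanujan J.} 53 (2020).
\bibitem[MW21]{MW21} A.~Mang and M.~Weber, Categories of two-colored pair partitions, Part II: Categories indexed by semigroups, \emph{J. Combin. Theory Ser. A} 180 (2021).
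\bibitem[NT13]{NT13} S.~Neshveyev and L.~Tuset, \emph{Compact Quantum Groups and Their Representation Categories}, Soci\'et\'e Math\'ematique de France, 2013.
\bibitem[NY16]{NY16} S.~Neshveyev and M.~Yamashita, Classification of non-Kac compact quantum groups of $SU(n)$ type, \emph{Int. Math. Res. Not.} (2016).
\bibitem[Pod95]{Pod95} P.~Podle\'s, Symmetries of quantum spaces. Subgroups and quotient spaces of quantum $SU(2)$ and $SO(3)$ groups, \emph{Comm. Math. Phys.} 170 (1995).
\bibitem[So\l05]{Sol05} P.~M.~So\l tan, Quantum Bohr compactification, \emph{Illinois J. Math.} 49 (2005).
\bibitem[TW17]{TW17} P.~Tarrago and M.~Weber, Unitary easy quantum groups: the free case and the group case, \emph{Int. Math. Res. Not.} (2017).
\bibitem[Wor87]{Wor87} S.~L.~Woronowicz, Compact matrix pseudogroups, \emph{Comm. Math. Phys.} 111 (1987).
\end{thebibliography}

\end{document}
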